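\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\Real}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\trho}{\widetilde{\rho}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\keywords{Schr\"odinger operators, $T1$ criterion, Campanato spaces, critical radius}
\subjclass[2020]{42B20, 42B35, 35J10}

\begin{document}

\title[A short proof of the $T1$ theorem for Schr\"odinger operators]{A short proof of the $T1$ theorem in H\"older spaces for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $T1$ criterion of Ma, Stinga, Torrea and Zhang on the H\"older spaces attached to $-\Delta+V$. Both implications are read off from one inequality. Necessity comes from a single test function, a power of the least $1$-Lipschitz majorant of the critical radius. No covering by critical balls is used, and the John--Nirenberg inequality is needed only for the $BMO$ endpoint, which we also prove.
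\end{abstract}

\maketitle

\section{Introduction and statement of the theorems}

H\"older regularity for an elliptic equation can often be obtained from mapping properties of singular and fractional integrals. We consider this question for
$$\L=-\Delta+V\quad\text{in }\Real^n,\ n\geq3,$$
where $V\geq0$ belongs to a reverse H\"older class $RH_q$, $q\geq n/2$. The appropriate spaces are the Campanato type spaces $BMO^\alpha_\L$, introduced in \cite{DGMTZ} for $\alpha=0$ and in \cite{BHS} for $0<\alpha\le1$. They depend on $V$ through the critical radius $\rho$ of Z.~Shen \cite{Shen}; see Section \ref{Sec:spaces}.

T.~Ma, P.~R.~Stinga, J.~L.~Torrea and C.~Zhang \cite{MSTZ} showed that the boundedness of a Schr\"odinger-Calder\'on-Zygmund operator $T$ (Definition \ref{Defn:T}) between these spaces is decided by the oscillation of $T1$. Our purpose is to give a simpler proof of their theorem. Write $f_B$ for the mean of $f$ on a ball $B$, and let
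\begin{equation}\label{trho}
\trho(x):=\sup_{z\in\Real^n}\big(\rho(z)-|x-z|\big).
\end{equation}

\begin{thm}[$T1$ criterion, $0<\alpha<1$]\label{Thm:alpha}
Let $\alpha>0$ and $\gamma\geq0$ satisfy $\alpha+\gamma<\min\{1,\delta\}$. For a $\gamma$-Schr\"odinger-Calder\'on-Zygmund operator $T$ with exponent $\delta$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $T:BMO^\alpha_\L\to BMO^{\alpha+\gamma}_\L$ is bounded.
\item $T(\trho^{\,\alpha})\in BMO^{\alpha+\gamma}_\L$.
\item Uniformly over the balls $B=B(x,r)$ with $0<r\leq\frac12\rho(x)$,
$$\left(\frac{\rho(x)}{r}\right)^\alpha\frac{1}{|B|^{1+\gamma/n}}\int_B|T1(y)-(T1)_B|\,dy\leq C.$$
\end{enumerate}
\end{thm}

At $\alpha=0$ the power becomes a logarithm.

\begin{thm}[$T1$ criterion, $\alpha=0$]\label{Thm:zero}
Let $0\le\gamma<\min\{1,\delta\}$. A $\gamma$-Schr\"odinger-Calder\'on-Zygmund operator $T$ with exponent $\delta$ maps $BMO^0_\L$ boundedly into $BMO^\gamma_\L$ if and only if, uniformly over the balls $B=B(x,r)$ with $0<r\leq\frac12\rho(x)$,
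$$\log\left(\frac{\rho(x)}{r}\right)\frac{1}{|B|^{1+\gamma/n}}\int_B|T1(y)-(T1)_B|\,dy\leq C.$$
\end{thm}

The equivalence of (a) and (c) is \cite[Theorem~1.1]{MSTZ}, and Theorem \ref{Thm:zero} is \cite[Theorem~1.2]{MSTZ}. We have not seen condition (b) elsewhere.

The proof in \cite{MSTZ} relies on Shen's two-sided estimates for $\rho$, a covering by critical balls with an associated boundedness criterion, and the John--Nirenberg inequality. It estimates $Tf$ separately on critical balls and on smaller ones, by sums over dyadic annuli, and for the converse it builds a test function for each ball.

Our proof of Theorem \ref{Thm:alpha} rests on two observations. First, $\trho$ is $1$-Lipschitz and comparable to $\rho$, as follows directly from the reverse H\"older inequality. This is all we need to know about $V$. It also shows that the one function $\trho^{\,\alpha}$ lies in $BMO^\alpha_\L$ and has means of the largest possible order on all small balls at once. Second, on every ball, small or large, $T$ has only to be estimated on functions bounded pointwise by $(r+|x-y|)^\alpha$, and this amounts to integrating a power. The result is inequality \eqref{main}, which gives both implications. We quote only Gehring's lemma (when $q=n/2$) and, for Theorem \ref{Thm:zero}, the John--Nirenberg inequality.

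Criteria in terms of $T1$ originate with G.~David and J.-L.~Journ\'e \cite{DJ}, and the model for \cite{MSTZ} was the theorem of J.~J.~Betancor et al.\ \cite{BCFST} on the harmonic oscillator. From \cite{BCFST,MSTZ} we keep the definition of $Tf$, the subtraction of the mean followed by a splitting into near and far parts, and the use of a logarithm when $\alpha=0$. Later work has widened the scope of the criterion. T.~A.~Bui, J.~Li and F.~K.~Ly \cite{BLL} treated rougher kernels and Hardy spaces. Weighted versions are due to B.~Bongioanni, E.~Harboure and P.~Quijano \cite{BHQ} and to E.~Dalmasso, G.~R.~Lezama and M.~Toschi \cite{DLT}. The argument of \cite{DLT}, which follows \cite{BHQ}, already treats large and small balls side by side, although it still uses the $L^p$ form of the norm and dyadic sums. We do not pursue these extensions. For the classical space $BMO$, A.~V.~Vasin \cite{Vasin} derives both implications of a $T1$ criterion from one estimate and tests on a family of logarithms. The chain of balls in Lemma \ref{Lem:means} is the argument of S.~Campanato \cite{Campanato} and N.~G.~Meyers \cite{Meyers}, adapted to $\L$ in \cite{BHS}. Formula \eqref{trho} is the familiar envelope of E.~J.~McShane \cite{McShane}.

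Section \ref{Sec:spaces} contains three lemmas on $\rho$ and $BMO_\L^\alpha$, Section \ref{Sec:proofs} the proofs of the theorems, and Section \ref{Sec:appl} two consequences. Balls are open, and $\lambda B$ is the concentric dilate of $B$. Constants $C$ may depend on $n$, $V$, $\alpha$ and $T$, but not on the ball or on the function to which $T$ is applied.

\section{The critical radius and the spaces $BMO^\alpha_\L$}\label{Sec:spaces}

We assume that $V\geq0$, $V\not\equiv0$, and $V\in RH_q$, which means that $((V^q)_B)^{1/q}\leq CV_B<\infty$ for all balls $B$. Gehring's lemma \cite{Gehring} states that $V\in RH_q$, $1<q<\infty$, implies $V\in RH_{q+\varepsilon}$ for some $\varepsilon>0$. So we may take $n/2<q<\infty$. Set
$$\Phi(x,r):=\frac1{r^{n-2}}\int_{B(x,r)}V(y)\,dy,\qquad\rho(x):=\sup\{r>0:\Phi(x,r)\leq1\}.$$
The next lemma is a weak substitute for \cite[Lemma~1.4]{Shen}. Its proof is the computation of \cite[Lemma~1.2]{Shen}, applied to balls that need not be concentric.

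\begin{lem}\label{Lem:rho}
The function $\trho$ is $1$-Lipschitz, and $0<\rho\leq\trho\leq C_0\rho<\infty$ for some constant $C_0\geq1$.
\end{lem}

\begin{proof}
If $B=B(x,r)\subset B'=B(z,R)$, then
$$V_B\leq((V^q)_B)^{1/q}\leq(R/r)^{n/q}((V^q)_{B'})^{1/q}\leq C(R/r)^{n/q}V_{B'},$$
that is,
\begin{equation}\label{Phi}
\Phi(x,r)\leq C(r/R)^{2-n/q}\,\Phi(z,R).
\end{equation}
Taking $z=x$, we see that the continuous function $\Phi(x,\cdot)$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Hence $0<\rho(x)<\infty$ and $\Phi(x,\rho(x))=1$.

Clearly $\trho\geq\rho$. If $\rho(z)-|x-z|>\rho(x)$, then $B(x,\rho(x))\subset B(z,\rho(z))$, so \eqref{Phi} gives $1\leq C(\rho(x)/\rho(z))^{2-n/q}$, that is, $\rho(z)\leq C_0\rho(x)$. Therefore $\trho\leq C_0\rho$. Being a finite-valued supremum of $1$-Lipschitz functions, $\trho$ is $1$-Lipschitz.
\end{proof}

Call $B=B(x,r)$ \emph{small} if $r\leq\frac12\rho(x)$, and \emph{large} otherwise. Since $|\trho-\trho(x)|<r$ on $B$,
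\begin{equation}\label{onB}
\trho\geq\tfrac12\rho(x)\ \text{ on $B$ if $B$ is small},\qquad\trho\leq(2C_0+1)r\ \text{ on $B$ if $B$ is large}.
\end{equation}

For $0\leq\alpha\leq1$, the space $BMO^\alpha_\L$ consists of the $f\in L^1_{\rm loc}(\Real^n)$ for which there is an $M$ with
\begin{enumerate}[\upshape(i)]
\item $(|f-f_B|)_B\leq M|B|^{\alpha/n}$ for all balls $B$;
\item $(|f|)_B\leq M|B|^{\alpha/n}$ for all balls $B=B(x,r)$ with $r\geq\rho(x)$.
\end{enumerate}
The least $M$ is the norm. We merge the two conditions by putting
$$m_Bf:=\begin{cases}f_B,&B\text{ small},\\0,&B\text{ large},\end{cases}\qquad[f]_B:=\frac1{|B|}\int_B|f-m_Bf|,\qquad\|f\|_\alpha:=\sup_{B=B(x,r)}\frac{[f]_B}{r^\alpha}.$$
Then $[\,\cdot\,]_B$ is a seminorm on $L^1(B)$, it vanishes on constants when $B$ is small, and
$$(|f-f_B|)_B\leq2[f]_B,\qquad|f_B-m_Bf|\leq[f]_B\leq2(|f|)_B.$$
Thus (i) and (ii) hold with $M=C\|f\|_\alpha$. Conversely $\|f\|_\alpha\leq CM$, by (i) if $B$ is small and by (ii) on $2B$ if $B$ is large. We use $\|\cdot\|_\alpha$ as the norm from now on.

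Part (b) of each of the next two lemmas is needed only for Theorem \ref{Thm:zero}.

\begin{lem}\label{Lem:means}
Let $\|f\|_\alpha\leq1$ and $B=B(x,r)$.
\begin{enumerate}[\upshape(a)]
\item If $\alpha>0$, then $|m_Bf|\leq C\rho(x)^\alpha$ and
$$|f(y)-m_Bf|\leq C(r+|x-y|)^\alpha\quad\text{for a.e. }y\in\Real^n.$$
\item If $\alpha=0$, then $|f_{2^jB}-m_Bf|\leq Cj$ for $j\geq1$, and $|m_Bf|\leq C\log(\rho(x)/r)$ when $B$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B'\subset B''$ be balls of radii $s\leq t$. Interpolating centers and radii linearly, we find balls $B''=B_0\supset B_1\supset\dots\supset B_k=B'$, where $B_j$ has radius $\max\{2^{-j}t,s\}$ and $k=\lceil\log_2(t/s)\rceil$. Since $|f_{B_{j+1}}-f_{B_j}|\leq2^n(|f-f_{B_j}|)_{B_j}$,
\begin{equation}\label{chain}
|f_{B'}-f_{B''}|\leq C\sum_{0\leq j<k}(2^{-j}t)^\alpha\leq\begin{cases}Ct^\alpha,&\alpha>0,\\Ck,&\alpha=0.\end{cases}
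\end{equation}
If $B$ is small, apply this to $B\subset B''=B(x,\rho(x))$. As $B''$ is large, $|f_{B''}|\leq\rho(x)^\alpha$, and both bounds for $m_Bf$ follow.

In the two remaining estimates we may replace $m_Bf$ by $f_B$, because $|f_B-m_Bf|\leq r^\alpha$. The one in (b) is then \eqref{chain} for $B\subset2^jB$. For the one in (a), note that $B(x,r+|x-y|)$ contains both $B$ and $B(y,s)$ when $s\leq r$. Using \eqref{chain} twice, $|f_{B(y,s)}-f_B|\leq C(r+|x-y|)^\alpha$. Now let $s\to0$ at a Lebesgue point $y$.
\end{proof}

The bounds for $m_Bf$ are attained, up to a constant, by the following functions.

\begin{lem}\label{Lem:test}
\mbox{}
\begin{enumerate}[\upshape(a)]
\item If $0<\alpha\leq1$, then $\trho^{\,\alpha}\in BMO^\alpha_\L$, and $m_B(\trho^{\,\alpha})\geq(\rho(x)/2)^\alpha$ for every small ball $B=B(x,r)$.
\item The function $h_x(y):=\log^+(\rho(x)/|x-y|)$ satisfies $\|h_x\|_0\leq4C_0+2$, and $m_Bh_x\geq\log(\rho(x)/r)$ for every small ball $B=B(x,r)$.
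\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $|\trho(y)^\alpha-\trho(z)^\alpha|\leq|y-z|^\alpha$, so $[\trho^{\,\alpha}]_B\leq(2r)^\alpha$ if $B$ is small. The bound on large balls and the lower bound are given by \eqref{onB}.

(b) The lower bound holds pointwise on $B$. Since $h_x=\int_0^{\rho(x)}\chi_{B(x,t)}\,dt/t$, for any ball $B'=B(z,s)$ we have
$$[h_x]_{B'}\leq\int_0^{\rho(x)}[\chi_{B(x,t)}]_{B'}\,\frac{dt}t,\qquad[\chi_{B(x,t)}]_{B'}\leq2\min\{1,(t/s)^n\}\leq\frac{2t}s.$$
It therefore suffices to show that only $t\in(|x-z|-s,\ |x-z|+2C_0s)$ contribute. For smaller $t$, the ball $B(x,t)$ misses $B'$. For larger $t$ and small $B'$, the function $\chi_{B(x,t)}$ is constant on $B'$. For large $B'$ there are no larger $t$, because $\rho(x)\leq|x-z|+\trho(z)\leq|x-z|+2C_0s$.
\end{proof}

\section{Operators and proofs of the theorems}\label{Sec:proofs}

\subsection{The class of operators}

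We recall the class introduced in \cite{MSTZ}.

\begin{defn}\label{Defn:T}
Let $0\leq\gamma<n$, $\delta>0$ and $1<p\leq p^*<\infty$, with $1/p^*=1/p-\gamma/n$. A bounded linear map $T:L^p(\Real^n)\to L^{p^*}(\Real^n)$ is a \emph{$\gamma$-Schr\"odinger-Calder\'on-Zygmund operator with exponent $\delta$} if there is a kernel $K$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f\in L^p$ and a.e.\ $x\notin\operatorname{supp}f$, and
\begin{enumerate}[\upshape(1)]
\item $|K(x,y)|\leq C_N|x-y|^{\gamma-n}\big(1+|x-y|/\rho(x)\big)^{-N}$ for all $N>0$ and $x\neq y$;
\item $|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\leq C|x-z|^\delta|x-y|^{\gamma-\delta-n}$ whenever $|x-y|>2|x-z|$.
\end{enumerate}
\end{defn}

Fix such an operator, with $\gamma<\delta$. We use (1) only with $N=\delta$, in the form
\begin{equation}\label{size}
|K(z,y)|\leq C\rho(z)^\delta|z-y|^{\gamma-\delta-n}.
\end{equation}

\medskip
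\noindent\textbf{Extension of $T$.} For $B=B(x,r)$ put
$$N_B(g):=r^{-n/p}\|g\|_{L^p(2B)}+r^{\delta-\gamma}\int_{(2B)^c}|g(y)|\,|x-y|^{\gamma-\delta-n}\,dy.$$
Let $\D$ be the linear space of functions $g$ with $N_B(g)<\infty$ for every ball $B$. It contains the constants, since $\gamma<\delta$. For $g\in\D$ and any ball $B$, define
\begin{equation}\label{defT}
Tg(z):=T(g\chi_B)(z)+\int_{B^c}K(z,y)g(y)\,dy,\qquad\text{a.e. }z\in B.
\end{equation}
The integral converges absolutely, by \eqref{size} and the finiteness of $N_{B(z,s)}(g)$ for small $s$. The formulas for two balls $B\subset B'$ agree a.e.\ on $B$, by the kernel representation of $T(g\chi_{B'\setminus B})$. Hence \eqref{defT} defines a linear operator on $\D$. This is the definition of $Tf$ and $T1$ used in \cite{MSTZ}.

The following lemma is the only estimate on $T$ that we need.

\begin{lem}\label{Lem:key}
If $g\in\D$ and $B=B(x,r)$ is any ball, then $Tg\in L^1(B)$ and
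$$[Tg]_B\leq Cr^\gamma N_B(g).$$
\end{lem}

\begin{proof}
Let $k(y)=K(x,y)$ if $B$ is small, and $k(y)=0$ if $B$ is large. In both cases
$$|K(z,y)-k(y)|\leq Cr^\delta|x-y|^{\gamma-\delta-n},\qquad z\in B,\ y\notin2B.$$
For small $B$ this is condition (2). For large $B$ it is \eqref{size}, since $\rho(z)\leq\trho(z)\leq Cr$ by \eqref{onB} and $|z-y|\geq\frac12|x-y|$. Put $c=\int_{(2B)^c}k(y)g(y)\,dy$. By \eqref{defT} on the ball $2B$,
$$|Tg-c|\leq|T(g\chi_{2B})|+Cr^\gamma N_B(g)\quad\text{a.e. on }B.$$
By H\"older's inequality, the mean of $|T(g\chi_{2B})|$ on $B$ is at most
$$|B|^{-1/p^*}\|T(g\chi_{2B})\|_{L^{p^*}}\leq Cr^{\gamma-n/p}\|g\|_{L^p(2B)}\leq Cr^\gamma N_B(g).$$
Finally, $c=0$ when $B$ is large, so in both cases $[Tg]_B=[Tg-c]_B\leq2(|Tg-c|)_B$.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:alpha} and \ref{Thm:zero}}

\begin{proof}[Proof of Theorem \ref{Thm:alpha}]
Let $f\in BMO^\alpha_\L$, $B=B(x,r)$ and $g=f-m_Bf$. By Lemma \ref{Lem:means}(a), $|g(y)|\leq C\|f\|_\alpha(r+|x-y|)^\alpha$ a.e. As $\alpha+\gamma<\delta$,
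$$N_B(g)\leq C\|f\|_\alpha\Big(r^\alpha+r^{\delta-\gamma}\int_{2r}^\infty t^{\alpha+\gamma-\delta-1}\,dt\Big)\leq Cr^\alpha\|f\|_\alpha.$$
Since $B$ is arbitrary and $1\in\D$, it follows that $f,g\in\D$. Now $Tf-(m_Bf)\,T1=Tg$, so Lemma \ref{Lem:key} and the triangle inequality give, for every ball,
\begin{equation}\label{main}
\Big|\,[Tf]_B-|m_Bf|\,[T1]_B\Big|\leq Cr^{\alpha+\gamma}\|f\|_\alpha.
\end{equation}
Condition (c) says that $\rho(x)^\alpha[T1]_B\leq Cr^{\alpha+\gamma}$ for small $B$.

(c)$\Rightarrow$(a). If $B$ is large, then $m_Bf=0$. If $B$ is small, then $|m_Bf|\leq C\rho(x)^\alpha\|f\|_\alpha$ by Lemma \ref{Lem:means}(a). Either way, \eqref{main} yields $[Tf]_B\leq Cr^{\alpha+\gamma}\|f\|_\alpha$.

(a)$\Rightarrow$(b). By Lemma \ref{Lem:test}(a), $\trho^{\,\alpha}\in BMO^\alpha_\L$.

(b)$\Rightarrow$(c). Take $f=\trho^{\,\alpha}$ in \eqref{main}. For small $B$, Lemma \ref{Lem:test}(a) gives
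\[
(\rho(x)/2)^\alpha\,[T1]_B\leq[T(\trho^{\,\alpha})]_B+Cr^{\alpha+\gamma}\leq Cr^{\alpha+\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:zero}]
Let $f\in BMO^0_\L$, $B=B(x,r)$ and $g=f-m_Bf$. The John--Nirenberg inequality \cite{JN} states that if $(|f-f_{B'}|)_{B'}\leq M$ for all balls $B'$, then $((|f-f_{B'}|^p)_{B'})^{1/p}\leq C_{n,p}M$ for all balls $B'$. Together with Lemma \ref{Lem:means}(b), it gives $((|g|^p)_{2^jB})^{1/p}\leq Cj\|f\|_0$ for $j\geq1$. Splitting $(2B)^c$ into the annuli $2^jB\setminus2^{j-1}B$, $j\ge2$, as in the classical estimate of \cite{FS}, we get
$$N_B(g)\leq C\|f\|_0\sum_{j\geq1}j\,2^{-j(\delta-\gamma)}\leq C\|f\|_0.$$
So $f\in\D$, and \eqref{main} holds with $\alpha=0$.

The stated condition says that $\log(\rho(x)/r)\,[T1]_B\leq Cr^\gamma$ for small $B$. If it holds, then Lemma \ref{Lem:means}(b) gives $|m_Bf|\,[T1]_B\leq Cr^\gamma\|f\|_0$ for all $B$, and $T$ is bounded by \eqref{main}. Conversely, let $T$ be bounded and let $B=B(x,r)$ be small. Then \eqref{main} with $f=h_x$ and Lemma \ref{Lem:test}(b) give
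\[
\log(\rho(x)/r)\,[T1]_B\leq[Th_x]_B+Cr^\gamma\|h_x\|_0\leq Cr^\gamma.\qedhere
\]
\end{proof}

\section{Applications}\label{Sec:appl}

The regularity estimates in \cite[Section~4]{MSTZ} are obtained by checking the hypotheses of the criterion, and we do not repeat those computations. Some of them require the following form of the theorems.

\begin{rem}[Banach space values]
Suppose that $K$ takes values in a Banach space $\mathbb B$ and that $T$ maps scalar $L^p(\Real^n)$ into $L^{p^*}(\Real^n;\mathbb B)$. Both theorems and their proofs remain valid with norms in place of absolute values, since Lemmas \ref{Lem:means} and \ref{Lem:test} are applied only to scalar functions.
\end{rem}

Pointwise multipliers of $BMO^\alpha_\L$ were described in \cite[Section~3.3]{MSTZ}. Condition (b) gives another description.

\begin{prop}
Let $0<\alpha<1$ and let $\psi$ be measurable. Multiplication by $\psi$ is bounded on $BMO^\alpha_\L$ if and only if $\psi\,\trho^{\,\alpha}\in BMO^\alpha_\L$.
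\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{Lem:test}(a). Conversely, suppose that $f=\psi\,\trho^{\,\alpha}\in BMO^\alpha_\L$. Letting $r\to0$ in the first bound of Lemma \ref{Lem:means}(a) shows that $|f|\leq C\|f\|_\alpha\,\rho^\alpha$ a.e., so $\psi\in L^\infty$. Multiplication by $\psi$ then satisfies Definition \ref{Defn:T} with $K=0$, $\gamma=0$ and $\delta=1$, and Theorem \ref{Thm:alpha} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFST} J. J. Betancor, R. Crescimbeni, J. C. Fari\~na, P. R. Stinga and J. L. Torrea, \emph{A $T1$ criterion for Hermite-Calder\'on-Zygmund operators on the $BMO_H(\Real^n)$ space and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 157--187.

\bibitem{BHQ} B. Bongioanni, E. Harboure and P. Quijano, \emph{Weighted inequalities for Schr\"odinger type singular integrals}, J. Fourier Anal. Appl. \textbf{25} (2019), 595--632.

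\bibitem{BHS} B. Bongioanni, E. Harboure and O. Salinas, \emph{Weighted inequalities for negative powers of Schr\"odinger operators}, J. Math. Anal. Appl. \textbf{348} (2008), 12--27.

\bibitem{BLL} T. A. Bui, J. Li and F. K. Ly, \emph{$T1$ criteria for generalised Calder\'on-Zygmund type operators on Hardy and BMO spaces associated to Schr\"odinger operators and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 203--239.

\bibitem{Campanato} S. Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 175--188.

\bibitem{DLT} E. Dalmasso, G. R. Lezama and M. Toschi, \emph{A $T1$ criterion for Schr\"odinger-Calder\'on-Zygmund operators with exponential decay}, arXiv:2607.02705 (2026).

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on-Zygmund operators}, Ann. of Math. (2) \textbf{120} (1984), 371--397.

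\bibitem{DGMTZ} J. Dziuba\'nski, G. Garrig\'os, T. Mart\'inez, J. L. Torrea and J. Zienkiewicz, \emph{$BMO$ spaces related to Schr\"odinger operators with potentials satisfying a reverse H\"older inequality}, Math. Z. \textbf{249} (2005), 329--356.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Gehring} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{MSTZ} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang, \emph{Regularity estimates in H\"older spaces for Schr\"odinger operators via a $T1$ theorem}, Ann. Mat. Pura Appl. (4) \textbf{193} (2014), 561--589; arXiv:1109.6156.

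\bibitem{McShane} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Meyers} N. G. Meyers, \emph{Mean oscillation over cubes and H\"older continuity}, Proc. Amer. Math. Soc. \textbf{15} (1964), 717--721.

\bibitem{Shen} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 513--546.

\bibitem{Vasin} A. V. Vasin, \emph{A T(L) theorem for the Calder\'on-Zygmund operators in $BMO(\Real^d)$}, arXiv:2308.10887 (2023).

\end{thebibliography}

\end{document}
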